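\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\defer}{\textsc{Fill-and-Defer}\xspace}
\newcommand{\window}{\textsc{Random-Window}\xspace}
\newcommand{\bands}{\textsc{Cost-Bands}\xspace}
\newcommand{\reserve}{\textsc{Keep-Deferred}\xspace}

\title{Consistent Submodular Maximization under Arbitrary Constraints}
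\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic algorithm is $C$-consistent if it adds at most $C$ elements to its solution per update. We determine what this requirement costs when a monotone submodular function is maximized over an arbitrary down-closed family of rank $k$, under insertions and deletions. The best approximation factor is $\Theta(1+\log k/\log C)$ for every $C$ above an absolute constant. It tends to exactly $\lceil 1/\gamma\rceil$ when $C=k^\gamma$ and $1/\gamma$ is not an integer. The upper bound is a black-box transformation of any offline algorithm, and the lower bound already holds for additive objectives without deletions. For a knapsack constraint the answer is $\Theta(1+\log k/\log(C\log k))$. Constant consistency therefore costs $\Theta(\log k/\log\log k)$, although it costs only a constant factor without deletions. For a cardinality constraint we show that deletions cost nothing, which improves the best fully dynamic factor from $2$ to the optimal $1+1/\sqrt2$ in polynomial time.
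\end{abstract}

\section{Introduction}

Submodular functions measure the value of a selection whose members partly substitute for one another, such as the sentences of a summary or the seeds of a marketing campaign. When the pool of candidates evolves, rebuilding the selection after every change is often unacceptable, because its users expect it to remain recognizable.

D\"utting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam~\cite{DFLNZ24} made this requirement precise. Let $V_t$ be the set of elements available after $t$ updates, and let $\OPT_t$ be its best feasible subset. An algorithm maintains a feasible $S_t\subseteq V_t$. It is \emph{$C$-consistent} if $|S_t\setminus S_{t-1}|\le C$ always holds. It is an \emph{$\alpha$-approximation} if $\alpha\,\E f(S_t)\ge f(\OPT_t)$ for every $t$.

For a cardinality constraint and insertions only, \cite{DFLNZ24} gives a deterministic $(2.619+\e)$-approximation with constant consistency, and a deterministic lower bound of $2$. The randomized thresholds have since been found. They are $3/2$ with unlimited computation, $4/3$ for coverage functions~\cite{DFLNSZ25}, and $1+1/\sqrt2$ with polynomially many queries~\cite{FZT26}. With deletions, the best published factor is $2+\e$~\cite{DFLNSZ26}. For matroids, the algorithm of Chakrabarti and Kale~\cite{CK15} is a $1$-consistent $4$-approximation under insertions, and \cite{DFLNSZ26} obtains $4+\e$ under deletions with consistency $O(\e^{-2}\log k)$. Other recent work treats foresight~\cite{BDFLNSZ26}, non-monotone objectives~\cite{Agg26}, and total rather than per-update changes~\cite{BNW25}.

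The per-update results above all use an exchange property: one removal makes room for one new element. Budgets and conflict constraints lack this property. The conclusion of~\cite{DFLNZ24} asks about more general constraints and names the knapsack in particular. To our knowledge, it was open whether consistency can ever cost more than a constant factor.

\paragraph{Our Contribution.} We answer this question for all down-closed constraints. Throughout, $k$ bounds the number of elements in a feasible set.
\begin{itemize}
\item \emph{Arbitrary constraints.} For every integer $L\ge1$, any deterministic offline $\alpha$-approximation yields a fully dynamic $(1+\e)\alpha L$-approximation that is $O(k^{1/L}/\e^2)$-consistent (Theorem~\ref{thm:window}). This is optimal in two senses (Corollary~\ref{cor:lower}). Consistency $o(k^{1/(L-1)})$ forces a factor $L-o(1)$, and consistency $C$ forces a factor $\Omega(\log k/\log(C+1))$. Both lower bounds hold for additive objectives, without deletions, and against unlimited computation.
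\item \emph{Knapsack.} We give a polynomial-time, fully dynamic, $2$-consistent algorithm with factor $O(\log k/\log\log k)$ (Theorem~\ref{thm:bands}). No constant consistency does better (Theorem~\ref{thm:knap-lower}). For every $C\ge2$, the optimal factor is $\Theta(1+\log k/\log(C\log k))$.
\item \emph{Cardinality.} The three randomized thresholds $3/2$, $4/3$ and $1+1/\sqrt2$ are attained with constant consistency even under deletions (Corollary~\ref{cor:card}).
\end{itemize}
Table~\ref{tab} collects the results for constant consistency. Beyond cardinality constraints, randomization is indispensable: deterministic algorithms lose $\Omega(\sqrt{k/C})$ already on an insertion-only knapsack (Appendix~\ref{app}).

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Constraint & Insertions only & Insertions and deletions\\
\midrule
Cardinality, polynomial time & $1+1/\sqrt2$ \cite{FZT26} & $1+1/\sqrt2$ (previously $\le2$ \cite{DFLNSZ26})\\
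Cardinality, unlimited time & $3/2$ \cite{DFLNSZ25} & $3/2$ (previously $\le2$ \cite{DFLNSZ26})\\
Knapsack, polynomial time & $\Theta(1)$ & $\Theta(\log k/\log\log k)$\\
Arbitrary, unlimited time & $\Theta(\log k)$ & $\Theta(\log k)$\\
\bottomrule
\end{tabular}
\caption{Optimal factors of randomized algorithms with constant consistency, up to an arbitrarily small $\e$. Optimal values without a citation are proved here.}
\label{tab}
\end{table}

\paragraph{Our Techniques.} The lower bounds arrange elements in levels whose sizes differ by a factor larger than $C$. The updates concerning a small level then leave no time to acquire a larger one. For the knapsack, the algorithm must reserve capacity for every level in advance. For arbitrary constraints, each new level reveals which earlier elements were worth keeping, as in the hard instances of~\cite{FNSZ23,CP22}. The new ingredient is an error-correcting code of candidate solutions, which we thin out at random after every level. Each thinning destroys almost everything the algorithm has saved, so small gains cannot accumulate.

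Our algorithms share one routine, \defer. It protects the output of \emph{any} offline procedure against $d$ deletions by setting aside $O(d/\e)$ elements. It extends the inverse-marginal sampling of Zhang, Tatti and Gionis~\cite{ZTG22} from single greedy choices to entire solutions.

\window passes the elements that were set aside through windows of geometrically decreasing length, and displays the solution of one random window. Such hierarchies go back to Bentley and Saxe~\cite{BS80}, and they were brought to consistency in~\cite{DFLNSZ26}. The random switching times come from~\cite{DFLNSZ25}.

For the knapsack, \bands saves a further factor $\log\log k$. It groups items by cost and holds a small sample of every group at once. A priority schedule rebuilds the groups, so that each rebuild is paid for by the updates that made it necessary.

\section{Preliminaries}

The objective $f$ is monotone and submodular, with $f(\emptyset)=0$. We write $f(A\mid B)=f(A\cup B)-f(B)$. The feasible sets form a family $\cI$ that is closed under taking subsets. Its \emph{rank}, the largest size of a feasible set, is at most a known number $k$. In a \emph{knapsack} constraint, each element has a cost $c(e)\in(0,1]$, and $S$ is feasible when $c(S)\le1$.

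Each update inserts a new element or deletes a present one. A reinserted element is treated as a new copy. We set $V_t=\emptyset$ for $t\le0$. The function, the constraint and the stream are fixed before the algorithm tosses its coins. The algorithm may query values and feasibility on the elements inserted so far. Logarithms are to base $2$.

Fix any order of the elements. For $e\in S$, let $w_S(e)$ be the marginal value of $e$ with respect to the elements of $S$ that precede it. Let $w_S(e)=0$ for $e\notin S$. Telescoping and submodularity give
\begin{equation}\label{eq:weights}
w_S(S)=f(S)\qquad\text{and}\qquad f(T)\ge w_S(T)\quad\text{for all }T\subseteq S.
\end{equation}
In particular, if a random set $T$ contains each element of $S$ with probability at least $p$, then $\E f(T)\ge p f(S)$. No independence is needed for this.

\section{Impossibility Results}

Both bounds in this section use additive objectives, and both allow randomization and unlimited computation. We begin with the simpler one.

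\begin{theorem}\label{thm:knap-lower}
Fix integers $C\ge1$ and $L\ge2$, and $\e\in(0,1/2]$. There is a knapsack instance with deletions, of rank $\lceil 2CL/\e\rceil^{L-1}$, on which no $C$-consistent algorithm has a factor below $L/(1+2\e)$.
\end{theorem}
\begin{proof}
Let $B=\lceil2CL/\e\rceil$ and $H=L/\e$. For $i=1,\dots,L$, level $i$ consists of $B^{i-1}$ identical items of total cost $1$ and total value $H^{L-i}$. The stream inserts all items, and then deletes levels $1,\dots,L-1$ in this order.

Let $x_i$ be the expected fraction of level $i$ held after the last insertion. Feasibility gives $\sum_i x_i\le1$, so $x_i\le1/L$ for some $i$. Consider the moment at which exactly the levels below $i$ have been deleted. The optimum is then $H^{L-i}$. At most $2B^{i-2}$ deletions have occurred, so the algorithm has acquired at most a further fraction $2C/B$ of level $i$. A feasible set of items from levels above $i$ is worth at most $H^{L-i-1}$. The expected value of the solution is therefore at most a fraction $1/L+2C/B+1/H\le(1+2\e)/L$ of the optimum.
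\end{proof}

In this construction the ratio between consecutive levels must grow with $L$. General constraints allow a ratio that is independent of $L$, and they need no deletions.

\begin{theorem}\label{thm:gen-lower}
Fix integers $C\ge1$ and $L\ge2$, and $\e\in(0,1/2]$. No $C$-consistent algorithm has a factor below $L/(1+3\e)$ on all insertion-only instances of rank at most $(L/\e)^{O(1)}(10C/\e^2)^{L-1}$.
\end{theorem}
\begin{proof}
Set
\[
m=\lceil4/\e\rceil,\quad B=\lceil2Cm/\e\rceil,\quad h=\lceil16L/\e^2\rceil,\quad M=\lceil hL^2/\e\rceil,\quad N=M^{L-1},\quad r=\lceil h^2\ln N\rceil.
\]
Choose a set $F_1$ of $N$ words in $[m]^r$, any two of which agree on at most a fraction $1/m+1/h$ of the positions. Such a set exists. By Hoeffding's inequality, two random words violate the condition with probability at most $e^{-2r/h^2}\le N^{-2}$, and there are fewer than $N^2$ pairs.

Level $i\in[L]$ consists of the elements $(i,a,b,z)$ with $a\in[r]$, $b\in[B^{L-i}]$ and $z\in[m]$. Each has value $v=1/(rB^{L-i})$, so a level has total value $m$. A word $x$ defines the set $Q_x$ of all elements $(i,a,b,x_a)$, which has value exactly $1$ in every level.

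For $i<L$, let $F_{i+1}$ be a uniformly random subset of $F_i$ of size $|F_i|/M$. A set is feasible if, for some $i$ and some $x\in F_i$, it is contained in $Q_x$ and uses only levels $1,\dots,i$. This family is down-closed. Its rank is at most $2rB^{L-1}$, where $B\le10C/\e^2$ and $r=(L/\e)^{O(1)}$.

The levels are inserted in increasing order. The single word of $F_L$ gives a final optimum of $L$. Let $S^i$ be the algorithm's solution at the end of level $i$. Since the sets $F_i$ are nested, feasibility within the first $i$ levels depends only on $F_1,\dots,F_i$. These sets and the algorithm's coins therefore determine $S^i$.

The first claim says that a set of small value overlaps substantially with few candidates. It is a weighted form of the Johnson bound.

\begin{claim}\label{cl:johnson}
If $f(S)\le2$, then fewer than $h$ words $x\in F_1$ satisfy $f(S\cap Q_x)>\e$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:johnson}]
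Suppose that $h$ words do. Let $\varphi(e)$ be the average of $\mathbf 1[e\in Q_x]-1/m$ over these words, and let $v(e)$ be the value of $e$. Within one level, the sum
\[
\sum_e v(e)\bigl(\mathbf 1[e\in Q_x]-\tfrac1m\bigr)\bigl(\mathbf 1[e\in Q_y]-\tfrac1m\bigr)
\]
equals the fraction of positions on which $x$ and $y$ agree, minus $1/m$. It is thus at most $1$ if $x=y$, and at most $1/h$ otherwise. Summing over all levels and pairs gives $\sum_e v(e)\varphi(e)^2\le2L/h$. By the Cauchy--Schwarz inequality,
\[
\e<\sum_{e\in S}v(e)\bigl(\varphi(e)+\tfrac1m\bigr)\le\sqrt{2\cdot\tfrac{2L}h}+\tfrac2m\le\e,
\]
a contradiction.
\end{proof}

Call $i<L$ \emph{bad} if $f(S^i)\le2$ and $f(S^i\cap Q_x)>\e$ for some $x\in F_{i+1}$. Given $S^i$ and $F_1,\dots,F_i$, each word of $F_i$ survives with probability $1/M$. By Claim~\ref{cl:johnson}, $i$ is bad with probability at most $h/M\le\e/L^2$.

\begin{claim}\label{cl:stuck}
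If no index is bad, then $f(S^i)\le1+2\e$ for every $i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:stuck}]
We use induction on $i$, and may assume $S^i\ne\emptyset$. Let $j\le i$ be the highest level that $S^i$ meets. By feasibility, $S^i\subseteq Q_x$ for some $x\in F_j$. The part of $S^i$ in level $j$ is worth at most $1$, which settles the case $j=1$.

For $j>1$, every other element of $S^i$ either belongs to $S^{j-1}$ or was added after level $j-1$ ended. By induction $f(S^{j-1})\le2$, and $j-1$ is not bad. So the elements of the first kind are worth at most $f(S^{j-1}\cap Q_x)\le\e$. At most $2mrB^{L-j}$ updates follow level $j-1$, and each element of a level below $j$ is worth at most $1/(rB^{L-j+1})$. So the elements of the second kind are worth at most $2Cm/B\le\e$.
\end{proof}

Some index is bad with probability at most $\e/L$, and $f(S^L)\le L$ always holds. Hence $\E f(S^L)\le1+3\e$. By averaging, the same bound holds for some fixed choice of $F_2,\dots,F_L$.
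\end{proof}

Take $\e=1/2$ and the largest $L$ that the rank allows, or fix $L$ and let $\e$ tend to $0$. This gives the following bounds.

\begin{corollary}\label{cor:lower}
A $C$-consistent algorithm has factor $\Omega(\log k/\log(C+1))$ for arbitrary constraints, even without deletions. It has factor $\Omega(\log k/\log(C\log k))$ for knapsack constraints with deletions. In both settings, if $L\ge2$ is fixed and $C=o(k^{1/(L-1)})$, its factor is at least $L-o(1)$.
\end{corollary}

\section{\defer}

This section prepares two tools. The first protects an offline procedure $\cA$ against deletions. On input $W$, the procedure returns an explicitly listed distribution over subsets of $W$, possibly a single set.

\defer gives every element a bucket of capacity $1$. It fills the buckets at rates equal to the elements' contributions to the current output of $\cA$. When a bucket is full, its element is \emph{deferred} and $\cA$ is run again without it.

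\begin{algorithm}[h]
\caption{$\defer(f,\cA,W,M)$}
\begin{algorithmic}[1]
\STATE $P\gets\emptyset$, and $y(e)\gets0$ for all $e\in W$
\FOR{$i=1,\dots,M$}
\STATE $\cD_i\gets\cA(W\setminus P)$, and $w_i(e)\gets\E_{A\sim\cD_i}[w_A(e)]$ for all $e\in W$
\STATE \textbf{if} $w_i\equiv0$ \textbf{then return} $P$ and $\cD_i$ \label{line:zero}
\STATE $\lambda_i\gets\min\{(1-y(e))/w_i(e): w_i(e)>0\}$, attained at $e_i$
\STATE $y\gets y+\lambda_iw_i$ and $P\gets P\cup\{e_i\}$
\ENDFOR
\STATE \textbf{return} $P$ and the mixture of the $\cD_i$ with weights proportional to $\lambda_i$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:defer}
\defer calls $\cA$ at most $\min\{M,|W|+1\}$ times and returns a set $P\subseteq W$ with $|P|\le M$. The returned distribution $\cD$ is a mixture of outputs of $\cA$ on sets $W'$ with $W\setminus P\subseteq W'\subseteq W$. For every set $D$,
\[
\E_{A\sim\cD}\bigl[f(A)-f(A\setminus D)\bigr]\le\frac{|D|}M\,\E_{A\sim\cD}f(A).
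\]
\end{lemma}
\begin{proof}
Only the inequality needs an argument. If the routine returns in line~\ref{line:zero}, both sides are zero. Otherwise let $\Lambda=\sum_i\lambda_i$, which is positive because $\lambda_1>0$. Then $\E_{A\sim\cD}w_A(e)=y(e)/\Lambda$. No bucket overflows, and the $M$ buckets of $P$ are full. By~\eqref{eq:weights}, the expected loss is at most $y(D)/\Lambda\le|D|/\Lambda$, while $\E f(A)=y(W)/\Lambda\ge M/\Lambda$.
\end{proof}

The second tool is a version of the random switching of~\cite{DFLNSZ25}. Given a period $d$, call its integer multiples \emph{checkpoints}. A checkpoint $\tau$ is \emph{admissible} at time $t$ if $t-3d<\tau\le t-d$.

\begin{lemma}\label{lem:chase}
Suppose that at each time $t$ we know, for each admissible $\tau$, a random feasible set $T_{\tau,t}\subseteq V_t$ of size at most $s$. Suppose also that $|T_{\tau,t}\setminus T_{\tau,t-1}|\le1$ whenever both sets are defined. Then, for $\e\in(0,1)$, there is a $(\lceil s/(\e d)\rceil+1)$-consistent algorithm with
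\[
\E f(S_t)\ge(1-\e)\min_{\tau\text{ admissible at }t}\E f(T_{\tau,t})\qquad\text{for all }t.
\]
\end{lemma}
\begin{proof}
Draw $u$ uniformly from $\{0,\dots,d-1\}$, independently of everything else. The target at time $t$ is $T_{\tau,t}$ for the largest checkpoint $\tau\le t-d-u$, which is admissible. In each step, drop the elements outside the target and add up to $\lceil s/(\e d)\rceil+1$ missing ones. The solution is a subset of the target, so it is feasible.

The checkpoint changes once every $d$ steps. After a change, the solution differs from the target for at most $\lceil\e d\rceil-1$ steps. A fixed $t$ falls among these steps with probability less than $\e$ over the choice of $u$.
\end{proof}

\section{\window}

We now treat an arbitrary constraint. Let $\cA$ be a deterministic offline $\alpha$-approximation: it maps each $W$ to a feasible subset worth at least $1/\alpha$ times the best one. Exhaustive search gives $\alpha=1$.

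Fix $L\ge1$ and $\e\in(0,1/2]$. Let $B=\max\{3,\lceil k^{1/L}\rceil\}$. Level $j\in[L]$ has period $d_j=B^{L-j}$, and we put $M_j=\lceil3d_j/\e\rceil$. At a checkpoint $\tau$ of level $j$ we form a \emph{window} $W_{j,\tau}\subseteq V_\tau$. The first level uses all of $V_\tau$. For $j>1$, the window consists of the present elements that were inserted, or deferred by level $j-1$, during $(\tau-3d_{j-1},\tau]$. All sets attached to checkpoints $\tau\le0$ are empty.

\begin{algorithm}[h]
\caption{\window}
\begin{algorithmic}[1]
\STATE Draw $J$ uniformly from $[L]$
\FOR{each update $t$}
\FOR{$j=1,\dots,L-1$ such that $d_j$ divides $t$}
\STATE $(P_{j,t},\cD_{j,t})\gets\defer(f,\cA,W_{j,t},M_j)$, and draw $A_{j,t}\sim\cD_{j,t}$
\ENDFOR
\STATE \textbf{if} $J=L$ \textbf{then} $S_t\gets\cA(W_{L,t})$
\STATE \textbf{else} follow the targets $T_{\tau,t}=A_{J,\tau}\cap V_t$ by Lemma~\ref{lem:chase}, with period $d_J$
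\ENDFOR
\end{algorithmic}
\end{algorithm}

The windows and the deferred sets depend only on the instance. We first check that, together, the windows account for every present element.

\begin{lemma}\label{lem:cover}
For each $j<L$, let $\tau_j$ be any checkpoint of level $j$ that is admissible at time $t$. Let $\tau_L=t$ and $P_{L,t}=\emptyset$. Then $V_t\subseteq\bigcup_{j=1}^L(W_{j,\tau_j}\setminus P_{j,\tau_j})$.
\end{lemma}
\begin{proof}
Since $B\ge3$, we have $\tau_j\le t-d_j\le t-3d_{j+1}<\tau_{j+1}$. Also $\tau_j>t-3d_j\ge\tau_{j+1}-3d_j$. Hence $\tau_j\in(\tau_{j+1}-3d_j,\tau_{j+1}]$.

Take $e\in V_t$, and let $j$ be the first index such that $e$ was inserted by time $\tau_j$. Then $e\in W_{j,\tau_j}$. This is clear for $j=1$, and for $j>1$ it holds because $e$ was inserted during $(\tau_{j-1},\tau_j]$. If $e\in P_{j,\tau_j}$, then $e$ belongs to $W_{j+1,\tau_{j+1}}$, and we repeat the argument. The last level defers nothing.
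\end{proof}

\begin{theorem}\label{thm:window}
\window is $(\lceil15B/\e^2\rceil+1)$-consistent and maintains an $\alpha L/(1-\e)^2$-approximation. It runs in polynomial time if $\cA$ does.
\end{theorem}
\begin{proof}
A solution of level $1$ has at most $k\le Bd_1$ elements. A solution of level $j>1$ lies in a window of size at most $3d_{j-1}+3M_{j-1}\le15Bd_j/\e$. The consistency bound follows from Lemma~\ref{lem:chase} when $J<L$, and from $d_L=1$ when $J=L$.

Fix $t$. For each $j<L$, let $\tau_j$ be the admissible checkpoint that minimizes $\E f(A_{j,\tau}\cap V_t)$. By Lemma~\ref{lem:cover}, we can partition $\OPT_t$ into sets $O_j\subseteq W_{j,\tau_j}\setminus P_{j,\tau_j}$. Each $O_j$ is feasible.

Let $j<L$. Every set in the support of $\cD_{j,\tau_j}$ is the output of $\cA$ on a superset of $O_j$, so it is worth at least $f(O_j)/\alpha$. Fewer than $3d_j\le\e M_j$ deletions occur during $(\tau_j,t]$. Lemmas~\ref{lem:defer} and~\ref{lem:chase} then give
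\[
\E[f(S_t)\mid J=j]\ge(1-\e)^2f(O_j)/\alpha.
\]
The same bound holds directly for $j=L$. Averaging over $J$ and using $\sum_jf(O_j)\ge f(\OPT_t)$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:general}
For every $C\ge181$, there is a fully dynamic $C$-consistent algorithm with factor $O(\alpha(1+\log k/\log C))$. With unlimited computation, the optimal factor for arbitrary constraints is $\Theta(1+\log k/\log C)$. If $C=k^\gamma$ for a fixed $\gamma\in(0,1)$ with $1/\gamma\notin\mathbb Z$, the optimal factor tends to $\lceil1/\gamma\rceil$, both for arbitrary constraints and for knapsack constraints.
\end{corollary}
\begin{proof}
For the first statement, take $\e=1/2$ and the least $L$ with $\lfloor(C-1)/60\rfloor^L\ge k$. For the last, take $L=\lceil1/\gamma\rceil$, so that $1/L<\gamma<1/(L-1)$, and let $\e$ tend to $0$. The matching lower bounds are those of Corollary~\ref{cor:lower}.
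\end{proof}

\section{\bands}

For a knapsack constraint and constant $C$, a factor $\log\log k$ still separates the two bounds. This section shows that the lower bound is the right one. Let
\[
G=\max\{2,\lceil\sqrt{\log k}\rceil\},\qquad L=\min\{i:G^{i-1}>k\},\qquad R=\max\{23L,\,32(2G+4)\}.
\]
Then $R=O(\log k/\log\log k)$. For $b\in[L]$, put $k_b=RG^{b-1}$ and $\ell_b=(2G+4)G^{b-1}$, and note that $\ell_b\le k_b/32$.

An item is \emph{large} if it costs more than $1/R$. The other items are divided into \emph{bands}. Band $b<L$ contains the costs in $(1/k_{b+1},1/k_b]$, and band $L$ contains the costs up to $1/k_L$. Band $L$ has at most $k$ items, since any $k+1$ of them would form a feasible set. We number the items of each band in order of insertion. An item of band $b$ is \emph{recent} if it was inserted by one of the last $2k_b$ updates concerning that band.

\paragraph{Versions.} Each band is represented by a sequence of \emph{versions}. A version of band $b$ created at time $\tau$ has as its \emph{parent} the current version of band $b+1$; versions of band $L$ have no parent. Let $X$ be the set of present items in the cores of its ancestors, and let $g=f(\,\cdot\mid X)$. Let $W$ be the set of present items of band $b$.

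We run $\defer(g,\cA,W,4k_b)$. Here $\cA$ is the density greedy algorithm: it repeatedly adds an item of largest marginal $g$-value per unit cost, until the total cost reaches $1$ or no item remains. The version consists of the deferred set $P$ and a \emph{core} $A$ drawn from the returned distribution. We have
\begin{equation}\label{eq:greedy}
g(e\mid A)\le c(e)\,g(A)\qquad\text{for all }e\in W\setminus P.
\end{equation}
Indeed, if $e\notin A$, then $c(A)\ge1$, and each item of $A$ was chosen with density at least $g(e\mid A)/c(e)$.

The core costs at most $2$ and has at most $2Gk_b$ items. The deferred set costs at most $4$ and has at most $4k_b$ items. We sort $A\cup P$ by decreasing cost and deal it cyclically into $R$ \emph{parts}. Each part then has at most $\ell_b$ items and costs at most $6/R+1/k_b\le7/R$.

\paragraph{The schedule.} At any time, a band stores a \emph{current} version, a \emph{previous} one, and at most one \emph{job}, which is a version being loaded. Initially, the current versions are empty, are created at time $0$, and are linked by the parent relation. A job of band $b$ always takes $\ell_b$ steps of work, even if there is nothing left to load. The whole schedule is therefore determined by the stream.

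\begin{algorithm}[h]
\caption{\bands}
\begin{algorithmic}[1]
\STATE With probability $1/6$, maintain the most valuable present item and ignore the lines below
\STATE Draw $\rho$ uniformly from $[R]$
\FOR{each update $t$}
\STATE If the update concerns band $b$ and brings its update count to a multiple of $k_b$, flag $b$ \label{line:clock}
\IF{some band is flagged}
\STATE Let $b$ be the smallest flagged index; if $b$ has no job, create a new version as its job
\STATE Work on $b$: load one more item of the $\rho$-th part of its job
\IF{this was the job's $\ell_b$-th step of work}
\STATE The current version of $b$ becomes previous, and the job becomes current
\STATE Unflag $b$, and flag $b-1$ if $b>1$
\ENDIF
\ENDIF
\STATE $S_t\gets$ the present items that are loaded in a stored version, or are recent and have a number congruent to $\rho$ modulo $R$
\ENDFOR
\end{algorithmic}
\end{algorithm}

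We analyze the schedule in two lemmas. Call a step a \emph{$b$-step} if it works on a band of index at most $b$.

\begin{lemma}\label{lem:busy}
There are never more than $k_b/5$ consecutive $b$-steps.
\end{lemma}
\begin{proof}
Consider $T$ consecutive $b$-steps that start the stream or follow a step of another kind. When they begin, no band of index at most $b$ has a job, and only $b$ itself can carry a flag among these bands. All work in the $T$ steps traces back to that flag or to a flag raised in line~\ref{line:clock}.

A flag on band $a$ causes at most $\ell_a+\dots+\ell_1\le2\ell_a$ steps of work. If $u_a$ of the $T$ updates concern band $a$, then line~\ref{line:clock} flags it at most $u_a/k_a+1$ times. Therefore
\[
T\le2\ell_b+\sum_{a\le b}2\ell_a\Bigl(\frac{u_a}{k_a}+1\Bigr)\le6\ell_b+\frac T{16}.
\]
Together with $\ell_b\le k_b/32$, this gives $T\le k_b/5$.
\end{proof}

The \emph{chain} at time $t$ consists of the current version of band $1$ and its ancestors. It contains one version of each band.

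\begin{lemma}\label{lem:chain}
At time $t$, the chain's version of band $b$ is current or previous. At most $2k_b$ updates of band $b$ have occurred since its creation.
\end{lemma}
\begin{proof}
When band $a+1$ completes a job, band $a$ has no job and becomes flagged. Band $a+1$ receives no more work until that flag is cleared. So whenever band $a$ is unflagged, its current version is a child of the current version of band $a+1$.

For $b=1$ the chain's version is current by definition. For $b>1$, let $s\le t$ be the last step that is not a $(b-1)$-step, or $s=0$ if there is none. Just before the work of step $s$, no band below $b$ is flagged. The current versions of those bands then descend from the current version $\nu$ of band $b$. Let $\nu'$ be the current version of band $b$ just after step $s$.

Steps $s+1,\dots,t$ work only on bands below $b$. Every version they create thus descends from $\nu$ or $\nu'$, and the chain contains one of these two. Both are current or previous at time $t$. By Lemma~\ref{lem:busy}, both were current at most $k_b/5+1$ steps ago.

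By the same lemma, a version of band $b$ becomes current within $k_b/5$ steps of its creation. Line~\ref{line:clock} flags the band within its next $k_b$ updates, and the version is replaced at most $k_b/5$ steps later. The number of updates in question is therefore at most $k_b+3k_b/5+1\le2k_b$.
\end{proof}

Let $U$ be the set of present items that are recent, or lie in the core or deferred set of a version in the chain. This set may be far from feasible, but it is valuable.

\begin{lemma}\label{lem:union}
Let $O$ be the set of items of $\OPT_t$ that are not large. Then $f(O)\le5\,\E f(U)$.
\end{lemma}
\begin{proof}
Write $A_b,P_b,W_b,X_b,g_b$ for the data of the chain's version of band $b$. Let $Z=\bigcup_bA_b$ and $\Gamma=\sum_bg_b(A_b)$. By construction,
\[
V_t\cap\bigcup_{a>b}A_a\ \subseteq\ X_b\ \subseteq\ \bigcup_{a>b}A_a.
\]
Adding the cores in decreasing order of $b$ and applying submodularity, we obtain
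\[
f(Z)\le\Gamma\qquad\text{and}\qquad f(Z\cap V_t)\ge\sum_bg_b(A_b\cap V_t).
\]
The items of band $b$ deleted since the version was created form a set that depends only on the stream. By Lemma~\ref{lem:chain}, it has at most $2k_b$ items. Lemma~\ref{lem:defer}, applied conditionally on the ancestors, gives $\E g_b(A_b\cap V_t)\ge\frac12\E g_b(A_b)$. Hence $\E\Gamma\le2\,\E f(U)$.

Let $O'=O\cap\bigcup_b(W_b\setminus P_b)$. Every other item of $O$ was either deferred, or inserted after the chain's version of its band was created. In the second case it is recent, by Lemma~\ref{lem:chain}. Thus $O\setminus O'\subseteq U$.

For $e\in O'$ in band $b$, inequality~\eqref{eq:greedy} gives $f(e\mid Z)\le g_b(e\mid A_b)\le c(e)\Gamma$. Since $c(O')\le1$,
\[
f(O)\le f(O')+f(U)\le f(Z)+\sum_{e\in O'}f(e\mid Z)+f(U)\le2\Gamma+f(U).
\]
Taking expectations proves the lemma.
\end{proof}

\begin{theorem}\label{thm:bands}
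\bands is $2$-consistent, runs in polynomial time, and maintains a $6R$-approximation, where $R=O(\log k/\log\log k)$.
\end{theorem}
\begin{proof}
The single-item branch is feasible and $1$-consistent. In the main branch, a step adds at most the newly inserted item and one loaded item. Each band contributes at most three parts of cost $7/R$, and at most $2k_b/R$ recent items of cost at most $1/k_b$. The total cost is at most $23L/R\le1$.

The set $U$ does not depend on $\rho$. By Lemma~\ref{lem:chain}, the chain's versions are stored and fully loaded, so each item of $U$ lies in $S_t$ for at least one value of $\rho$. By~\eqref{eq:weights} and Lemma~\ref{lem:union}, the main branch has expected value at least $f(O)/(5R)$.

The optimum contains fewer than $R$ large items, so the best single item is worth at least $f(\OPT_t\setminus O)/R$. Mixing the two branches with probabilities $5/6$ and $1/6$ gives at least $f(\OPT_t)/(6R)$.
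\end{proof}

\begin{corollary}
For every $C\ge2$, the optimal factor for a knapsack constraint under insertions and deletions is $\Theta(1+\log k/\log(C\log k))$. It is attained in polynomial time.
\end{corollary}
\begin{proof}
For $C\le\max\{181,\log k\}$, use Theorem~\ref{thm:bands}. For larger $C$, use Corollary~\ref{cor:general} with the deterministic polynomial-time $e/(e-1)$-approximation of Sviridenko~\cite{Svi04}. The lower bound is in Corollary~\ref{cor:lower}.
\end{proof}

\section{\reserve}

Under the cardinality constraint $|S|\le k$, a single level suffices, because the deferred elements can simply be kept in the solution. We use the following notion from~\cite{DFLNSZ25}.

\begin{definition}
A randomized procedure is \emph{$\alpha$-addition robust} if, given $W$ and $\kappa$, it returns $A\subseteq W$ with $|A|\le\kappa$ and the following property. For every $Y$ disjoint from $W$, and every $O\subseteq W\cup Y$ with $|O|\le\kappa$, we have $\alpha\,\E f(A\cup Y)\ge f(O)$.
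\end{definition}

Fix such a procedure and $\e\in(0,1/10]$. If $\e^2k<1$, we rerun the procedure on $V_t$ with $\kappa=k$ after each update. Otherwise set
\[
d=\lfloor\e^2k\rfloor,\qquad M=\lceil3d/\e\rceil,\qquad\kappa=k-\lfloor5\e k\rfloor,\qquad N=\lceil(\alpha+1)^2\e^{-2}\ln(M/\e)\rceil.
\]
Let $\cA(W)$ be the uniform distribution on $N$ fresh samples from the procedure. At each multiple $\tau$ of $d$, \reserve runs $\defer(f,\cA,V_\tau,M)$. It obtains a deferred set $P_\tau$ and draws $A_\tau$ from the returned distribution. It then applies Lemma~\ref{lem:chase} to the targets
\[
T_{\tau,t}=(A_\tau\cup P_\tau\cup I_{\tau,t})\cap V_t,
\]
where $I_{\tau,t}$ is the set of elements inserted during $(\tau,t]$.

\begin{theorem}\label{thm:card}
\reserve is $O(1/\e^3)$-consistent and maintains a $(1+O(\e))\alpha$-approximation under insertions and deletions. It runs in polynomial time if the addition-robust procedure does.
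\end{theorem}
\begin{proof}
The case $\e^2k<1$ is immediate. Otherwise $M+3d\le5\e k$, so the targets are feasible, and Lemma~\ref{lem:chase} gives the consistency bound.

Fix $t$ and an admissible $\tau$. Let $O$ be the best subset of $\OPT_t$ with at most $\kappa$ elements, so that $f(O)\ge(1-5\e)f(\OPT_t)$. Let $Y=(P_\tau\cup I_{\tau,t})\cap V_t$.

Consider a call of $\cA$ on a set $W'$, and condition on the earlier calls. The set $Y'=O\setminus W'$ is then fixed, and it is contained in $Y$. For a sample $A$, let $\mu=\E f(A\cup Y')$. Addition robustness gives $\mu\ge f(O)/\alpha$. It also gives $f(A)\le\alpha\mu$ for every possible sample, while monotonicity gives $f(Y')\le\mu$. Thus $0\le f(A\cup Y')\le(\alpha+1)\mu$. By Hoeffding's inequality, the average over the $N$ samples falls below $(1-\e)\mu$ with probability at most $\e/M$.

With probability at least $1-\e$, this happens in none of the calls. Condition on such an outcome. The draw of $A_\tau$ then satisfies $\E f(A_\tau\cup Y)\ge(1-\e)f(O)/\alpha$. Fewer than $3d\le\e M$ deletions occur during $(\tau,t]$. By submodularity and Lemma~\ref{lem:defer},
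\[
\E\bigl[f(A_\tau\cup Y)-f(T_{\tau,t})\bigr]\le\E\bigl[f(A_\tau)-f(A_\tau\cap V_t)\bigr]\le\e\,\E f(A_\tau\cup Y).
\]
Removing the conditioning, we get $\E f(T_{\tau,t})\ge(1-\e)^3f(O)/\alpha$. Lemma~\ref{lem:chase} completes the proof.
\end{proof}

Up to an arbitrarily small loss, addition-robust procedures are known with $\alpha=3/2$, with $\alpha=4/3$ for coverage functions~\cite{DFLNSZ25}, and with $\alpha=1+1/\sqrt2$ in polynomial time~\cite{FZT26}. The same papers prove that constant consistency allows no better factors on insertion-only streams, in the last case with polynomially many queries.\footnote{The bound of~\cite{FZT26} counts removals as well as additions. On an insertion-only stream with a cardinality constraint, removals can be postponed until room is needed, so the two measures agree within a factor $2$.}

\begin{corollary}\label{cor:card}
Under a cardinality constraint with insertions and deletions, the infimum of the factors achievable with constant consistency is $3/2$ in general, $4/3$ for coverage functions, and $1+1/\sqrt2$ for general functions in polynomial time.
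\end{corollary}

\section{Conclusion}

With $C$ additions per update, an arbitrary down-closed constraint costs a factor of order $1+\log k/\log C$, and one transformation attains this bound for all constraints. Deletions do not change this worst case, and they do not change the randomized thresholds for a cardinality constraint. For a knapsack they raise the cost of constant consistency from a constant to $\Theta(\log k/\log\log k)$.

Beyond cardinality constraints, our bounds for constant $C$ are tight only up to constant factors. In particular, we do not determine the optimal constant for an insertion-only knapsack. It would also be interesting to identify a property of a constraint that decides whether constant consistency and a constant factor are compatible.

\appendix
\section{The knapsack without deletions}\label{app}

The algorithm below is \textsc{Encompassing-Set} from~\cite{DFLNZ24}, adapted to costs. We make no attempt to optimize its constant.

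\begin{theorem}
On insertion-only streams with a knapsack constraint, there is a randomized $1$-consistent $8$-approximation. Every deterministic $C$-consistent algorithm has factor at least $\sqrt{k/C}$.
\end{theorem}
\begin{proof}
Maintain a list $B$, and append an arriving item $e$ if $f(e\mid B)\ge c(e)f(B)$. Let $S$ be the longest suffix of $B$ that costs at most $1$. Each insertion adds at most one item to $S$. Every rejected item $o$ satisfies $f(o\mid B)\le c(o)f(B)$ from then on, so $f(\OPT_t)\le2f(B)$.

If $S=B$, then $f(S)\ge f(\OPT_t)/2$. Otherwise, let $e$ be the item just before $S$, and let $B'$ be the part of the list before $e$. Since $c(S\cup\{e\})>1$,
\[
f(B)\ge f(B')\prod_{x\in S\cup\{e\}}(1+c(x))\ge2f(B').
\]
Hence $f(S)+f(e)\ge f(B)-f(B')\ge f(\OPT_t)/4$. A fair coin, tossed once, chooses between maintaining $S$ and maintaining the most valuable single item. This gives the factor $8$.

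For the lower bound, use an additive objective. Insert one item of cost $1$ and value $1$, followed by $k$ items of cost $1/k$ and value $1/\sqrt{Ck}$ each. If the algorithm holds the first item throughout, the final optimum is at least $\sqrt{k/C}$ times its value. Otherwise, at the first moment when it does not hold that item, it has at most $C$ small items. These are worth at most $\sqrt{C/k}$, while the optimum is at least $1$.
\end{proof}

\end{document}
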